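\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[boxed]{algorithm2e}
\usepackage[hidelinks]{hyperref}
\SetAlCapSkip{0.5em}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{inftheorem}{Informal Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\Vol}{\mathrm{Vol}}
\DeclareMathOperator*{\E}{\mathbf{E}}
\newcommand{\Prune}{\textsc{Prune}}
\newcommand{\Parities}{\textsc{Parities}}
\newcommand{\Main}{\textsc{Sumset-Oracles}}

\title{Approximating Sumset Size by Pruning Sparse Cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{sumset} $A+A$ of a set $A\subseteq\F_2^n$ consists of all sums of two elements of $A$. De, Nadimpalli, and Servedio showed that a number of queries to $A$ independent of $n$ suffices to build an exact oracle for a set $A'\subseteq A$ that omits little of $A$, together with an approximate oracle for $A'+A'$. Their proof carries out Green's regularity argument on implicitly represented cosets.

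This paper gives a short, self-contained proof of their theorem that needs neither the regularity lemma nor any notion of quasirandomness on cosets. We delete sparse cosets along a chain of subspaces chosen in advance, and look at a step where little is deleted. The analysis uses only Parseval's identity, the pigeonhole principle, and textbook inequalities.
\end{abstract}

\section{Introduction}

A recurring goal in the study of sublinear algorithms is to estimate a numerical parameter of a very large object by inspecting it in only a few places. The parameter of interest here comes from additive combinatorics: it is the size of the sumset $A+A:=\{x+y:x,y\in A\}$ of a set $A\subseteq\F_2^n$. We measure sizes by the volume $\Vol(A):=|A|/2^n$.

\subsection{The Question}

A set too small to be noticed by queries can have a sumset that nearly fills $\F_2^n$, so $\Vol(A+A)$ itself is out of reach. De, Nadimpalli, and Servedio~\cite{DNS} therefore let the algorithm discard a small part of $A$.

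\begin{quote}
\textbf{Sumset size estimation:} Using membership queries to $A$, find a number within $\eps$ of $\Vol(A'+A')$, where $A'$ may be any subset of $A$ with $\Vol(A\setminus A')\le\eps$.
\end{quote}

\subsection{The Main Result}

We give a simpler proof of the main theorem of~\cite{DNS}. The formal statement is Theorem~\ref{thm:main}.

\begin{inftheorem}
Sumset size estimation can be solved with $O_\eps(1)$ queries in time $O_\eps(1)\cdot n$. At the same cost one can construct, and then evaluate on any input, an exact oracle for $A'$ and an $\eps$-approximate oracle for $A'+A'$.
\end{inftheorem}

\subsection{Technical Overview}

We keep two ideas from~\cite{DNS}. First, $A'$ is $A\cap U$ for a union of cosets $U$, and $U+U$ stands in for $A'+A'$. Second, the parities defining the cosets are evaluated through oracles and are never written down. What changes is the way $U$ is found.

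\subsubsection{Choosing the Cosets}

In~\cite{DNS}, $U$ consists of cosets on which $A$ is both dense and quasirandom. We look only at densities. Take a chain $\F_2^n=H_0\ge H_1\ge\dots\ge H_J$ with $J=O(1/\eps)$, in which $H_{j+1}$ is cut out by the parities whose Fourier coefficients in $A$ exceed a threshold determined by the index of $H_j$. Walk down the chain, deleting each coset on which $A$ is sparse. The deleted regions are disjoint, and this has two consequences: little of $A$ is lost in total, and some step $H_j\to H_{j+1}$ deletes little volume.

Let $U$ be the union of those cosets of $H_j$ that are still at least two-thirds intact after that step. Two subsets that each fill two-thirds of a coset must overlap, so every point of $U+U$ is a sum of surviving points in many ways. One Parseval computation then shows that almost every point of $U+U$ lies in $A'+A'$.

\subsubsection{Using Constantly Many Queries}

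The algorithm of~\cite{DNS} grows a parity decision tree by Green's energy increment~\cite{Green}. In each round it searches every coset for large Fourier coefficients, reaching that coset through the oracles of earlier rounds, and tests the new oracles for linear independence. Each search combines Goldreich--Levin decoding with linearity testing and self-correction.

Our chain depends only on the spectrum of $A$ itself. Hence there is no energy increment, no Fourier analysis on cosets, no nesting of oracles, and no independence test. Each parity is evaluated as the sign of a single expectation, which also makes a linearity test unnecessary. One random sample then supplies all the densities.

\subsection{Related Work}

Datta, Ghosh, Kayal, and Roy~\cite{DGKR} recently extended~\cite{DNS} to Abelian groups of bounded exponent. Their proof retains the decision tree and the energy increment.

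Our combinatorial argument is closest to Fox's proof of the graph removal lemma~\cite{Fox} and its version for $\F_2^n$ by Hatami, Sachdeva, and Tulsiani~\cite{HST}. Those proofs also ask whether a cell ``shatters'' into many sparse subcells. They proceed through superregular decompositions and an entropy increment, where we use disjointness. Finding a coarse and a fine scale by pigeonhole is familiar from strong regularity~\cite{AFKS,Tao}. The overlap step is the classical argument for Steinhaus's theorem, and the disjointness step is the usual stopping-time argument for maximal inequalities. The Parseval step is the standard counting estimate for weak regularity; see~\cite{FZ,Shao}. Shao~\cite{Shao} also proves related existence statements about sumsets, using weak regularity and the removal lemma.

We claim no novelty for the parity oracles of Lemma~\ref{lem:parities}. That lemma is a form of the Goldreich--Levin theorem~\cite{GL} which~\cite{DNS} regard as folklore. Our proof uses the Fourier hashing of~\cite{FGKP,GOSSW} and a shifted form of the weight estimator of~\cite{KM,GOSSW}. The sieves of~\cite{WY,DGKPR} are closely related ways of evaluating heavy parities implicitly.

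\section{Preliminaries}

We use the same letter for a set and its indicator function, and write $\Vol_C(A):=|A\cap C|/|C|$. Expectations are over uniform distributions.

\subsection{Fourier Analysis and Subspaces}

For $\alpha\in\F_2^n$ and $f,g:\F_2^n\to\R$, put $\chi_\alpha(x):=(-1)^{\langle\alpha,x\rangle}$, $\wh f(\alpha):=\E[f\chi_\alpha]$, and $(f*g)(x):=\E_y[f(y)g(x+y)]$. Then
\[
f=\sum_\alpha\wh f(\alpha)\chi_\alpha,\qquad
\E[f^2]=\sum_\alpha\wh f(\alpha)^2\quad\text{(Parseval)},\qquad
\wh{f*g}=\wh f\cdot\wh g.
\]
For any set $B$ we have $\sum_\alpha\wh B(\alpha)^2\le1$, and $B*B$ vanishes outside $B+B$.

For a subspace $H\le\F_2^n$, let $H^\perp:=\{\alpha:\langle\alpha,h\rangle=0\text{ for all }h\in H\}$. Its size is the index $1/\Vol(H)$ of $H$. Let $f_H(x):=\E_{h\in H}[f(x+h)]$. The average of $\chi_\alpha$ over $H$ is $1$ if $\alpha\in H^\perp$ and $0$ otherwise, so
\begin{equation}\label{eq:average}
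\wh{f_H}(\alpha)=\wh f(\alpha)\cdot\mathbf 1[\alpha\in H^\perp].
\end{equation}
In particular, if $U$ is a union of cosets of $H$, then $\wh U$ is supported on $H^\perp$.

\subsection{Oracles}

We work with probabilistic oracle machines, as does the main theorem of~\cite{DNS}.

\begin{definition}
A randomized machine with query access to $A$ \emph{computes} a function $g$ if, on \emph{every} input $x$, it returns $g(x)$ with probability at least $2/3$. It is a \emph{$(\delta,q,t)$-oracle} for a set $B$ if it uses at most $q$ queries and $t$ time steps and computes the indicator of a set $\widetilde B$ with $\Vol(B\triangle\widetilde B)\le\delta$. The oracle is \emph{exact} when $\delta=0$.
\end{definition}

Taking the most frequent answer among $O(\log(1/\eta))$ runs lowers the error probability to $\eta$.

\section{A Combinatorial Version of the Main Result}\label{sec:comb}

In this section we set queries aside and show how to choose $A'$, given the large Fourier coefficients of $A$ and rough information about its densities.

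\begin{theorem}[Main result, combinatorial version]\label{thm:comb}
Let $A\subseteq\F_2^n$, let $\rho,\gamma>0$, and let $\F_2^n=H_0\ge H_1\ge\dots\ge H_J$ be subspaces, where $J\ge1/\rho$ and $H_j$ has index at most $M_j$. Suppose that:
\begin{enumerate}
\item[(a)] For $0\le j<J$, every $\alpha\notin H_{j+1}^\perp$ has $\wh A(\alpha)^2\le\theta_j:=\gamma\rho^4/(9M_j^3)$.
\item[(b)] For $1\le j\le J$, every coset $C$ of $H_j$ is marked either \emph{dense}, in which case $\Vol_C(A)\ge\rho$, or \emph{sparse}, in which case $\Vol_C(A)\le2\rho$.
\end{enumerate}
Let $U$ be the output of \Prune\ (Algorithm~\ref{alg:prune}) and let $A':=A\cap U$. Then $A'+A'\subseteq U+U$, and
\[
\Vol(A\setminus A')\le5\rho,\qquad \Vol\big((U+U)\setminus(A'+A')\big)\le\gamma.
\]
\end{theorem}

\begin{algorithm}[ht]
\caption{Pruning sparse cosets}\label{alg:prune}
\textbf{Input:} Subspaces $H_0\ge\dots\ge H_J$ with marked cosets

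\textbf{Output:} A union $U$ of cosets of one of the $H_j$

\medskip
\Prune:
\begin{enumerate}
\item Let $D_0:=\F_2^n$. For $0\le i<J$, obtain $D_{i+1}$ from $D_i$ by deleting\\ the sparse cosets of $H_{i+1}$.
\item Choose $j\in\{0,\dots,J-1\}$ to minimize $\Vol(D_j\setminus D_{j+1})$.
\item Return the union $U$ of the cosets $C$ of $H_j$ with $\Vol_C(D_{j+1})\ge2/3$.
\end{enumerate}
\end{algorithm}

The inclusion holds because $A'\subseteq U$. The next two subsections prove the two inequalities. In both, $j$ is the index chosen by \Prune. Note that each $D_i$ is a union of cosets of $H_i$, all marked dense when $i\ge1$.

\subsection{Pruning Keeps Most of the Set}

\begin{lemma}\label{lem:loss}
In the setting of Theorem~\ref{thm:comb}, $\Vol(A\setminus U)\le5\rho$.
\end{lemma}

\begin{proof}
The $J$ sets $D_i\setminus D_{i+1}$ are disjoint, and each is a union of sparse cosets of $H_{i+1}$. In particular, the complement of $D_j$ is a disjoint union of sparse cosets. Hence
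\[
\Vol(A\setminus D_j)\le2\rho\qquad\text{and}\qquad\Vol(D_j\setminus D_{j+1})\le1/J\le\rho.
\]
The set $D_j\setminus U$ is a union of cosets of $H_j$, each of which has more than a third of its points in $D_j\setminus D_{j+1}$. So $\Vol(D_j\setminus U)\le3\rho$, and $\Vol(A\setminus U)\le2\rho+3\rho$.
\end{proof}

\subsection{The Sumset Nearly Fills Its Cosets}

\begin{lemma}\label{lem:fill}
In the setting of Theorem~\ref{thm:comb}, the set $X:=(U+U)\setminus(A'+A')$ has volume at most $\gamma$.
\end{lemma}

\begin{proof}
Write $H:=H_j$, $K:=H_{j+1}$, $M:=M_j$, and $f:=(A')_K$. Then $f\ge0$ everywhere. Also $f\ge\rho$ on $U\cap D_{j+1}$, since that set is a union of dense cosets of $K$ on which $A'$ agrees with $A$.

Let $z\in U+U$. There is a coset $C$ of $H$ such that both $C$ and $z+C$ lie in $U$. For uniform $y\in C$, each of $y$ and $z+y$ lies in $D_{j+1}$ with probability at least $2/3$, so both do with probability at least $1/3$. As $\Vol(C)\ge1/M$, we get
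\begin{equation}\label{eq:popular}
(f*f)(z)\ge\frac{\rho^2}{3M}\qquad\text{for all }z\in U+U.
\end{equation}

Next we compare $f*f$ with $A'*A'$. Let $\alpha\notin K^\perp$. Since $H^\perp\le K^\perp$, we have $\alpha+\beta\notin K^\perp$ for all $\beta\in H^\perp$. Expanding $U$ in the product $A'=U\cdot A$, and using Cauchy--Schwarz and (a), gives
\[
\wh{A'}(\alpha)^2=\bigg(\sum_{\beta\in H^\perp}\wh U(\beta)\wh A(\alpha+\beta)\bigg)^2\le\sum_{\beta\in H^\perp}\wh A(\alpha+\beta)^2\le M\theta_j.
\]
The function $A'*A'$ vanishes on $X$. So by \eqref{eq:popular}, Parseval, and \eqref{eq:average},
\[
\Vol(X)\cdot\frac{\rho^4}{9M^2}\le\E\big[(A'*A'-f*f)^2\big]=\sum_{\alpha\notin K^\perp}\wh{A'}(\alpha)^4\le M\theta_j=\gamma\cdot\frac{\rho^4}{9M^2}.\qedhere
\]
\end{proof}

Lemmas~\ref{lem:loss} and~\ref{lem:fill} together prove Theorem~\ref{thm:comb}.

\section{Implicit Pruning in \texorpdfstring{$\F_2^n$}{the Hypercube}}

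We now meet hypotheses (a) and (b) with constantly many queries, which gives the main theorem.

\begin{theorem}[Main theorem]\label{thm:main}
For all $\eps,\gamma\in(0,1]$ there are a number $q=q(\eps,\gamma)$ and an algorithm with the following guarantee. For every $n$ and every $A\subseteq\F_2^n$, the algorithm uses at most $q$ queries to $A$ and $qn$ time steps, and with probability at least $9/10$ it returns:
\begin{enumerate}
\item a $(0,q,qn)$-oracle for a set $A'\subseteq A$ with $\Vol(A\setminus A')\le\eps$;
\item a $(\gamma,q,qn)$-oracle for $A'+A'$; and
\item a number within $\gamma$ of $\Vol(A'+A')$.
\end{enumerate}
\end{theorem}

The statement in~\cite{DNS} has parameters $\eps,\tau>0$, loss $\eps+\tau$ in item~1, and error $O(\eps^2/\tau^4)$ in item~2. To recover it, apply Theorem~\ref{thm:main} with parameters $\min\{1,\eps+\tau\}$ and $\min\{1,\eps^2/\tau^4\}$.

Section~\ref{sec:parities} constructs the parity oracles, and Section~\ref{sec:algorithm} uses them to run \Prune.

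\subsection{Implicitly Evaluating the Heavy Parities}\label{sec:parities}

\begin{lemma}\label{lem:parities}
Let $\theta,\delta\in(0,1]$, and put $m:=\lceil\log_2(32/(\delta\theta^2))\rceil$ and $k:=2^m$. There is a procedure $\Parities(A,\theta,\delta)$ that, with probability at least $1-\delta$, returns a machine computing a linear map $L:\F_2^n\to\F_2^k$ such that
\[
\wh A(\alpha)^2\ge\theta\quad\Longrightarrow\quad\alpha\in(\ker L)^\perp.
\]
The procedure and the machine each use $\mathrm{poly}(k)$ queries and $\mathrm{poly}(k)\cdot n$ time steps.
\end{lemma}

\begin{proof}
Call $w(\alpha):=\wh A(\alpha)^2$ the weight of $\alpha$. Draw $v_1,\dots,v_m\in\F_2^n$ independently and uniformly. For each $b\in\F_2^m$ define a bucket $B_b$ and a function $g_b$ by
\[
B_b:=\{\alpha:\langle\alpha,v_i\rangle=b_i\text{ for all }i\},\qquad g_b(x):=\sum_{\alpha\in B_b}w(\alpha)\chi_\alpha(x).
\]
The total weight of $B_b$ is $W_b:=g_b(0)$. For every $x$,
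\begin{equation}\label{eq:estimator}
g_b(x)=\E_{y\in\F_2^n,\;u\in\F_2^m}\Big[(-1)^{\langle b,u\rangle}A(y)\,A\Big(x+y+\sum_iu_iv_i\Big)\Big].
\end{equation}
Indeed, since $A*A=\sum_\alpha w(\alpha)\chi_\alpha$, the average over $y$ equals $\sum_\alpha w(\alpha)\chi_\alpha(x)(-1)^{\sum_iu_i(b_i+\langle\alpha,v_i\rangle)}$. Averaging over $u$ then leaves exactly the terms with $\alpha\in B_b$. By \eqref{eq:estimator} and Hoeffding's inequality, any value $g_b(x)$ can be estimated to within $\theta/8$, with failure probability $\eta$, from $O(\theta^{-2}\log(1/\eta))$ queries.

The procedure estimates every $W_b$, with total failure probability $\delta/2$, and \emph{keeps} the buckets whose estimate is at least $3\theta/4$. Two distinct vectors share a bucket with probability $2^{-m}$, so
\[
Z:=\sum_b\ \sum_{\substack{\alpha,\beta\in B_b\\ \alpha\ne\beta}}w(\alpha)w(\beta)
\]
has expectation at most $2^{-m}\le\delta\theta^2/32$. By Markov's inequality and a union bound, with probability at least $1-\delta$ we have $Z\le\theta^2/16$ and all the estimates are accurate. Assume that this happens.

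A kept bucket has $W_b\ge\theta/2$. Let $\alpha_b$ be a heaviest element of it, and let $r_b:=W_b-w(\alpha_b)$ be the weight of the others. Then
\[
W_b\,r_b\le W_b^2-\sum_{\alpha\in B_b}w(\alpha)^2\le Z\le\theta^2/16,
\]
so $r_b\le\theta/8$. Consequently
\begin{equation}\label{eq:sign}
\chi_{\alpha_b}(x)\,g_b(x)\ge w(\alpha_b)-r_b=W_b-2r_b\ge\theta/4\qquad\text{for every }x\in\F_2^n.
\end{equation}

Put $\alpha_b:=0$ for the buckets not kept, and let $L(x):=(\langle\alpha_b,x\rangle)_{b\in\F_2^m}$. The machine stores the $v_i$ and the list of kept $b$. On input $x$, it estimates $g_b(x)$ to within $\theta/8$ for each kept $b$, with total failure probability $1/3$. By \eqref{eq:sign} the signs of these estimates are the values $\chi_{\alpha_b}(x)$, so the machine computes $L$.

Finally, if $w(\alpha)\ge\theta$, then the bucket $B_b$ containing $\alpha$ is kept, and $\alpha=\alpha_b$ because $r_b<\theta$. Hence $\alpha\in(\ker L)^\perp$.
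\end{proof}

\subsection{A Query-Efficient Version of Algorithm~\ref{alg:prune}}\label{sec:algorithm}

The procedure \Prune\ needs to know only how the cosets are nested, how large they are, and how they are marked. Algorithm~\ref{alg:main} reads all of this from one labeled sample.

\begin{algorithm}[ht]
\caption{Oracles for $A'$ and $A'+A'$}\label{alg:main}
\textbf{Input:} Query access to $A\subseteq\F_2^n$ and parameters $\eps,\gamma\in(0,1]$

\textbf{Output:} The two oracles and the estimate of Theorem~\ref{thm:main}

\medskip
$\Main(A,\eps,\gamma)$:

\smallskip
\begin{minipage}{0.92\linewidth}
\begin{enumerate}
\item Set $\rho:=\eps/5$, $J:=\lceil1/\rho\rceil$, and $M_0:=1$. For $j=0,\dots,J-1$, run
\[
\Parities\big(A,\ \gamma\rho^4/(9M_j^3),\ 1/(30J)\big)
\]
to get a machine for a map $L_{j+1}:\F_2^n\to\F_2^{k_{j+1}}$, and set $M_{j+1}:=2^{k_{j+1}}M_j$. Call $\ell(x):=(L_1(x),\dots,L_J(x))$ the \emph{label} of $x$.
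\item Draw $N:=\lceil4\rho^{-2}M_J\ln(90JM_J)\rceil$ independent uniform points. At each one, query $A$ and compute $\ell$ with error probability at most $1/(30N)$. Let $\Lambda$ be the set of labels seen.
\item For each $1\le j\le J$, group the labels by their first $j$ blocks. Mark a group dense if at least a $3\rho/2$ fraction of its sample points lie in $A$, and sparse otherwise.
\item Run \Prune\ with $\Lambda$ (under the uniform measure) in place of $\F_2^n$ and the groups in place of the cosets. Let $T\subseteq\Lambda$ be the result.
\item Return machines for $x\mapsto A(x)\cdot\mathbf 1[\ell(x)\in T]$ and $x\mapsto\mathbf 1[\ell(x)\in T+T]$, and the number $|T+T|/|\Lambda|$.
\end{enumerate}
\end{minipage}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The numbers $J$, $k_j$, $M_j$, and $N$ are determined by $\eps$ and $\gamma$. So the algorithm uses $O_{\eps,\gamma}(1)$ queries and $O_{\eps,\gamma}(1)\cdot n$ time steps. The same is true of the two output machines, each of which evaluates $\ell(x)$ once with error probability at most $1/3$.

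With probability at least $1-1/30$, all calls in Step~1 succeed. Fix such an outcome, and let $H_j:=\ker L_1\cap\dots\cap\ker L_j$, with $H_0:=\F_2^n$. Then $H_j$ has index at most $M_j$, and hypothesis (a) of Theorem~\ref{thm:comb} holds by Lemma~\ref{lem:parities}.

The subspaces $H_1,\dots,H_J$ have at most $JM_J$ cosets in all, each of volume at least $1/M_J$. Call such a coset $C$ well sampled if it receives at least $N/(2M_J)$ sample points and the fraction of these in $A$ is within $\rho/2$ of $\Vol_C(A)$. By the Chernoff and Hoeffding bounds, some coset fails to be well sampled with probability at most
\[
JM_J\Big(e^{-N/(8M_J)}+2e^{-\rho^2N/(4M_J)}\Big)\le3JM_J\,e^{-\rho^2N/(4M_J)}\le\frac1{30}.
\]
Some label in Step~2 is wrong with probability at most $1/30$. Thus with probability at least $9/10$ none of the three failures occurs, which we now assume.

Every coset of $H_J=\ker\ell$ is sampled, so $\Lambda$ is the whole image of $\ell$. The groups at level $j$ are the images of the cosets of $H_j$, and their marks satisfy hypothesis (b). The fibers of the linear map $\ell$ have equal size, so $\Vol(\ell^{-1}(S))=|S|/|\Lambda|$ for every $S\subseteq\Lambda$. Step~4 is therefore an exact run of \Prune\ on $H_0\ge\dots\ge H_J$, with output $U=\ell^{-1}(T)$. By linearity, $U+U=\ell^{-1}(T+T)$.

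Hence the machines of Step~5 compute $A'=A\cap U$ and $U+U$, and the number returned is $\Vol(U+U)$. All three claims now follow from Theorem~\ref{thm:comb}.
\end{proof}

\begin{remark}
Since $M_{j+1}\le2^{\mathrm{poly}(M_j/(\eps\gamma))}$, the number $q$ is at most a tower of twos of height $O(1/\eps+\log^*(1/\gamma))$. For comparison, the explicit bounds in~\cite{DNS,DGKR} are towers whose height is cubic in the reciprocal of their regularity parameter.
\end{remark}

\section{Conclusion and Future Work}

Simulating $A'+A'$ requires only the heavy parities of $A$ and the densities of $A$ on the cosets they define. The query complexity is still of tower type, because each of the $O(1/\eps)$ levels of the chain costs an exponential. The related triangle removal lemma in $\F_2^n$ has polynomial bounds~\cite{FL}, and it would be interesting to know whether Theorem~\ref{thm:main} holds with $q=\mathrm{poly}(1/\eps,1/\gamma)$.

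\end{document}
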